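\documentclass[12pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\Lhom}{\overline{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Homogenization of the obstacle problem: a short proof]{A short proof of homogenization for the obstacle problem and its free boundary}
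\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Aleksanyan and Kuusi on the obstacle problem with oscillating, bounded measurable coefficients: quantitative homogenization, and large-scale regularity of the solution and of the free boundary. A mollification of the solution is compared with a homogenized solution by the maximum principle. Flatness is then improved with one barrier and a Taylor expansion. No free boundary regularity theory is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the obstacle problem in a rapidly oscillating medium. Let $\a$ be a measurable field of symmetric matrices on $\R^d$ with $I_d\le\a\le\Lambda I_d$, and write $\a^\ep=\a(\cdot/\ep)$ for $\ep>0$. Given a Lipschitz domain $U$ and $f\ge0$, consider the energy
\[
J_\ep[u]=\int_U \tfrac12\nabla u\cdot\a^\ep\nabla u+fu
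\]
on nonnegative functions with prescribed boundary values. Aleksanyan and Kuusi~\cite{AK} showed that, on scales where $\a^\ep$ homogenizes, the minimizer and its free boundary inherit the regularity of the constant coefficient problem. Our purpose is to prove their results by a shorter route.

As in~\cite{AK}, homogenization enters through a deterministic bound on correctors. Let $\square_m=(-\frac12 3^m,\frac12 3^m)^d$. We are given a constant symmetric matrix $\ahom$ with $I_d\le\ahom\le\Lambda I_d$ and a nondecreasing function $\E:(0,\infty)\to(0,\infty)$. For each $t>0$, with $m=\lceil-\log_3t\rceil$, we assume that there are a constant matrix $\ahom_m$, correctors $\phi_{m,k}\in H^1(\square_m)$ and skew-symmetric flux correctors $\bS_{m,k}\in H^1(\square_m;\R^{d\times d})$ such that
\begin{gather}
\a(e_k+\nabla\phi_{m,k})=\ahom_me_k+\nabla\cdot\bS_{m,k}\quad\text{in }\square_m,\qquad k=1,\dots,d,\label{e.corr}\\
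|\ahom_m-\ahom|+3^{-m}\sum_{k=1}^d\big\||\phi_{m,k}|+|\bS_{m,k}|\big\|_{\underline L^2(\square_m)}\le\E(t).\label{e.error}
\end{gather}
Here $\underline L^2$ is the volume-normalized $L^2$ norm and $(\nabla\cdot\bS)_i=\sum_j\partial_j\bS_{ij}$. In~\cite{AK} the flux corrector is introduced by a Poisson equation and then used through the identity~\eqref{e.corr}; see Section~2.3.3 there. We take the identity as its definition.

The regularity theorems also require an algebraic rate: for some $\nu\in(0,1]$,
\begin{equation}\label{e.alg}
s^{-\nu}\E(s)\le t^{-\nu}\E(t)\qquad\text{for }0<s\le t .
\end{equation}
The \emph{minimal scale} is $R_{\sigma,\alpha}=\inf\{r>0:\E(\ep/r)^\alpha<\sigma\}$.

\subsection{The normalized obstacle problem}
The minimizer of $J_\ep$ is a weak solution of
\begin{equation}\label{e.op}
\nabla\cdot(\a^\ep\nabla u)=f\chi_{\{u>0\}},\qquad u\ge0 .
\end{equation}
Its \emph{contact set} is $\varLambda(u)=\{u=0\}$ and its \emph{free boundary} is $\varGamma(u)=\partial\{u>0\}\cap U$. For constant coefficients the regularity of $\varGamma(u)$ is due to Caffarelli~\cite{C77,C80,C98}. For measurable coefficients, Blank and Hao~\cite{BH} proved quadratic growth and non-degeneracy. Large-scale regularity for linear equations goes back to Avellaneda and Lin~\cite{AL} and to Armstrong and Smart~\cite{AS}; see also~\cite{AKM}. Abedin and Feldman~\cite{AF} treat the different problem in which the obstacle oscillates.

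\subsection{Summary of main results}
Let $\A_1$ be the space of entire solutions of $\nabla\cdot\a\nabla\psi=0$ with $\|\psi\|_{\underline L^2(B_r)}=o(r^2)$ as $r\to\infty$, and write $\psi^\ep=\psi(\cdot/\ep)$. The first result is~\cite[Theorem~1.1]{AK}.

\begin{theorem}\label{t.C11}
Assume~\eqref{e.alg}. There are $\alpha(d,\Lambda)\in(0,1)$, $\sigma(\nu,d,\Lambda)\in(0,1]$ and $C(\nu,d,\Lambda)<\infty$ with the following property. If $f\in C^{0,\nu}(B_1)$ and $u$ solves~\eqref{e.op} in $B_1$, then there is $\psi\in\A_1$ such that, for every $r\in[R_{\sigma,\alpha},\frac12]$,
\[
\|u-\psi^\ep\|_{L^\infty(B_r)}\le Cr^2\big(\|u\|_{\underline L^2(B_1)}+\|f\|_{C^{0,\nu}(B_1)}\big).
\]
For $r\in(\frac12,1]$ the same bound holds with $\underline L^2(B_r)$ on the left, and for $r\in(\frac12,1)$ it holds as written with $C$ depending also on $1-r$.
\end{theorem}

In~\cite{AK} the $L^\infty$ bound is printed up to $r=1$. That endpoint must be excluded: take $d\ge2$, $\a=I_d$, $f=0$, and a Poisson kernel whose pole approaches $\partial B_1$ from outside.

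The main theorem concerns the free boundary. For $\lambda>0$ let
\[
\HH_\lambda=\Big\{x\mapsto\frac\lambda2\,\frac{(x\cdot e)_+^2}{e\cdot\ahom e}\ :\ e\in\partial B_1\Big\}.
\]

\begin{theorem}\label{t.fb}
Assume~\eqref{e.alg}, and let $\beta,\vartheta\in(0,1)$ and $\lambda>0$. There are $\alpha(d,\Lambda)\in(0,1)$, $\gamma(\beta,\vartheta,d,\Lambda)\in(0,\frac12)$ and $C(\nu,\beta,\vartheta,d,\Lambda)<\infty$ with the following property. Let $u$ solve~\eqref{e.op} in $B_1$ with $f\equiv\lambda$. Suppose that $0\in\varGamma(u)$ and
\begin{equation}\label{e.density}
|\varLambda(u)\cap B_t|\ge\vartheta|B_t|\qquad\text{for all }t\in[\gamma,\tfrac12].
\end{equation}
Then for every $r\in(0,\frac12)$ there is $h^{(r)}\in\HH_\lambda$ such that, for every $s\in[r,\frac12)$,
\begin{equation}\label{e.main}
\|u-h^{(r)}\|_{L^\infty(B_s)}\le Cs^2\Big(s^\beta\inf_{h\in\HH_\lambda}\|u-h\|_{L^2(B_1)}+\lambda\,\E(\tfrac\ep r)^\alpha\Big).
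\end{equation}
\end{theorem}

This contains~\cite[Theorem~1.2]{AK}: take both of the parameters called $r_0$ and $\gamma$ there equal to $\sqrt\gamma$, so that density is assumed on $[\gamma,1]$. The conditions on the minimal scale imposed there are not needed. The same proof allows any fixed smaller radius in place of $\frac12$ in~\eqref{e.density}, with $\gamma$ and $C$ depending on it.

The only earlier proof we know is the original one. It homogenizes a penalized problem by a two-scale expansion. It then locates the homogenized free boundary, transfers the density condition to it, and applies Caffarelli's thickness theorem and a three ball inequality. Flatness is improved by a compactness argument, following Andersson~\cite{An}. We keep the scheme of approximating and then improving flatness, and replace each of these steps.
\begin{itemize}
\item A mollification of $u$ almost solves the homogenized obstacle problem pointwise. The maximum principle then gives a uniform error estimate, with no penalization and no boundary layer.
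\item The density condition is used once, in a limit where the two problems coincide. Thus the two contact sets are never compared.
\item One barrier shows that a homogenized solution within $\mu$ of a half-space solution lies between two translates of it by $O(\mu)$. A first use linearizes the problem. A second use moves the new half-space solution back to the origin.
\end{itemize}
Theorem~\ref{t.fb} is thereby derived from textbook linear estimates and the solvability of the constant coefficient obstacle problem. The ideas we borrow are credited where they appear.

\subsection{Organization of the note}
Section~\ref{s.back} fixes notation and proves the growth bounds. Section~\ref{s.hom} contains the homogenization estimates, including~\cite[Theorem~3.1]{AK}. Theorem~\ref{t.C11} is proved in Section~\ref{s.C11} and Theorem~\ref{t.fb} in Section~\ref{s.fb}. A reader interested only in Theorem~\ref{t.fb} may skip Subsection~\ref{s.global} and Section~\ref{s.C11}.

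\section{Background theory}\label{s.back}

\subsection{Notation}
We write $\|v\|_r=\|v\|_{L^\infty(B_r)}$, $L=\nabla\cdot\a^\ep\nabla$ and $\Lhom=\nabla\cdot\ahom\nabla$. We fix a standard nonnegative mollifier $\omega_\kappa$ supported in $B_\kappa$. Constants $c,C$ depend on $d$, $\Lambda$ and the parameters of the statement being proved. The rescaling $v\mapsto r^{-2}v(r\,\cdot)$ preserves our equations and replaces $\ep$ by $\ep/r$.

\subsection{Linear estimates}
Let $Lv=F$ in $B_1$ with $F$ bounded, and let $\theta\in(0,1)$. We use the inequalities of Caccioppoli, De Giorgi, Nash and Moser~\cite[Chapter~8]{GT}. For some $\alpha_0(d,\Lambda)\in(0,1)$,
\begin{align}
\|\nabla v\|_{L^2(B_\theta)}+\|v\|_{C^{0,\alpha_0}(B_\theta)}&\le C_\theta\big(\|v\|_{L^2(B_1)}+\|F\|_1\big),\label{e.holder}\\
\|v\|_\theta&\le C_\theta\big(\inf\nolimits_{B_\theta}v+\|F\|_1\big)\quad\text{if }v\ge0.\label{e.harnack}
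\end{align}
Every nonnegative subsolution $v$ of $L$ or of $\Lhom$ in $B_1$ satisfies
\begin{equation}\label{e.sub}
\|\nabla v\|_{L^2(B_\theta)}+\|v\|_\theta\le C_\theta\|v\|_{L^2(B_1)} .
\end{equation}

\subsection{The homogenization error}
Take $t=\ep/2$ in~\eqref{e.corr}--\eqref{e.error}, and put $\phi_k=\ep\phi_{m,k}(\cdot/\ep)$ and $\bS_k=\ep\bS_{m,k}(\cdot/\ep)$. The cube $\ep\square_m$ has side length in $[2,6)$. Hence, in $Q=(-1,1)^d$,
\begin{equation}\label{e.corrQ}
\begin{gathered}
\a^\ep(e_k+\nabla\phi_k)=\ahom_me_k+\nabla\cdot\bS_k,\\
|\ahom_m-\ahom|+\|\phi_k\|_{L^2(Q)}+\|\bS_k\|_{L^2(Q)}\le C\E(\ep).
\end{gathered}
\end{equation}
By skew-symmetry, $L(x_k+\phi_k)=0$. From now on
\[
\alpha=\frac{\alpha_0}{2d+6},\qquad \eta(r)=\E(\ep/r)^\alpha .
\]
The function $\eta$ is nonincreasing. Under~\eqref{e.alg} we have $\eta(Kr)\le K^{-\alpha\nu}\eta(r)$ for $K\ge1$, and so
\begin{equation}\label{e.dini}
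\sum_{i\ge0}\eta(\theta^{-i}r)\le C(\theta,\nu,d,\Lambda)\,\eta(r)\qquad\text{for }\theta\in(0,1).
\end{equation}

\subsection{The obstacle problem}
A \emph{homogenized solution} is a continuous function $v\ge0$ such that $0\le\Lhom v\le1$ in distributions and $\Lhom v=1$ in $\{v>0\}$. By the interior $W^{2,p}$ estimates~\cite[Chapter~9]{GT}, it is $C^1$ and satisfies $\Lhom v=\chi_{\{v>0\}}$ almost everywhere. In a ball there is one with any smooth nonnegative boundary values, continuous up to the boundary~\cite[Chapter~1]{Fr}.

Two facts follow from the definition. First, it passes to locally uniform limits, even if $\ahom$ varies along a convergent sequence. Second, if $v_1,v_2$ are homogenized solutions, then $|v_1-v_2|$ is a subsolution of $\Lhom$, because $\Lhom v_1=1\ge\Lhom v_2$ where $v_1>v_2$, and symmetrically.

The next lemma is due to Blank and Hao~\cite{BH}. We include a short proof, whose second half is a decay argument in the spirit of~\cite{AC}.

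\begin{lemma}\label{l.growth}
If $u$ solves~\eqref{e.op} in $B_1$ with $f\equiv1$ and $0\in\varGamma(u)$, then
\[
cr^2\le\|u\|_r\le Cr^2\qquad\text{for }0<r\le\tfrac89 .
\]
\end{lemma}

\begin{proof}
The upper bound is~\eqref{e.harnack} in $B_{9r/8}$. For the lower bound let $N(y,t)=t^{-2}\sup_{B_t(y)}u$ for $B_t(y)\subset B_{8/9}$. Rescale $B_t(y)$ to $B_1$, so that $N=\|u\|_1$. Testing the equation with a cutoff function and using~\eqref{e.sub} twice gives
\[
|\{u>0\}\cap B_{3/4}|\le C\|\nabla u\|_{L^2(B_{7/8})}\le CN,\qquad
\|u\|_{1/2}\le C\|u\|_{L^2(B_{3/4})}\le CN^{3/2}.
\]
That is, $N(y,t/2)\le C_0N(y,t)^{3/2}$. If $N(y,t)\le C_0^{-2}$, this bound therefore persists at all radii $2^{-j}t$, and $u(y)=0$. So $\|u\|_r\ge C_0^{-2}(r-|y|)^2$ for every $y\in B_r$ with $u(y)>0$. Let $y\to0$.
\end{proof}

\section{Homogenization of the obstacle problem}\label{s.hom}

The global estimate is as follows. It contains~\cite[Theorem~3.1]{AK}, where $g\in W^{1,2+\delta}$ and $f\in L^\infty$.

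\begin{theorem}\label{t.hom}
Let $U\subset\square_0$ be a Lipschitz domain, $0\le g\in H^1(U)$ and $0\le f\in L^2(U)$. Let $u,\bar u\in g+H^1_0(U)$ be nonnegative solutions of $Lu=f\chi_{\{u>0\}}$ and $\Lhom\bar u=f\chi_{\{\bar u>0\}}$. Then, with $\alpha_1(d)>0$ and $C(U,d,\Lambda)<\infty$,
\begin{multline*}
\|u-\bar u\|_{L^2(U)}+\|\nabla u-\nabla\bar u\|_{H^{-1}(U)}+\|\a^\ep\nabla u-\ahom\nabla\bar u\|_{H^{-1}(U)}\\
\le C\E(\ep)^{\alpha_1}\big(\|\nabla g\|_{L^2(U)}+\|f\|_{L^2(U)}\big).
\end{multline*}
\end{theorem}

The regularity theorems use instead an interior estimate in the supremum norm, which we prove first. Both rest on one linear computation.

\subsection{The flux estimate}
This is Tartar's method of oscillating test functions~\cite{Ta} in quantitative form.

\begin{lemma}\label{l.flux}
Let $U\subset Q$ be open, $v\in H^1(U)$ and $Lv=F\in L^2(U)$. For every $G\in C_c^\infty(U;\R^d)$,
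\[
\Big|\int_U(\a^\ep-\ahom)\nabla v\cdot G\Big|\le C\E(\ep)\big(\|\nabla v\|_{L^2(U)}+\|F\|_{L^2(U)}\big)\|G\|_{W^{1,\infty}}.
\]
\end{lemma}

\begin{proof}
We sum over $k$. Testing the equation with $\phi_kG_k$ gives
\[
\int G_k\nabla v\cdot\a^\ep\nabla\phi_k=-\int\phi_k\big(\a^\ep\nabla v\cdot\nabla G_k+FG_k\big).
\]
Insert $\a^\ep\nabla\phi_k=(\ahom_m-\a^\ep)e_k+\nabla\cdot\bS_k$ on the left. By skew-symmetry we have $\int G_k\nabla v\cdot(\nabla\cdot\bS_k)=-\int\nabla v\cdot\bS_k\nabla G_k$, first for smooth $v$ and then by density. Hence
\[
\int\nabla v\cdot(\a^\ep-\ahom_m)G=\int\phi_k\big(\a^\ep\nabla v\cdot\nabla G_k+FG_k\big)-\int\nabla v\cdot\bS_k\nabla G_k .
\]
Now use~\eqref{e.corrQ} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Interior approximation}
It is known that mollifying a solution of a linear equation almost produces a solution of the homogenized one; see for instance~\cite{ArK}. Here we observe that mollification also almost respects the obstacle.

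\begin{proposition}\label{p.approx}
Let $\eta(r)\le1$ and $Lv=F$ in $B_r$, with $M:=\|v\|_r+r^2\|F\|_r<\infty$.
\begin{enumerate}
\item[(i)] If $v\ge0$ and $F=\chi_{\{v>0\}}$, there is a homogenized solution $\bar v$ in $B_{3r/4}$ with $\|v-\bar v\|_{3r/4}\le C\eta(r)^2M$.
\item[(ii)] If $F$ is continuous, there is a solution of $\Lhom\bar v=F(0)$ in $B_{3r/4}$ with $\|v-\bar v\|_{3r/4}\le C\eta(r)^2M+Cr^2\osc_{B_r}F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale to $r=1$. Let $\kappa=\frac1{16}\E(\ep)^{1/(d+3)}$ and $w=v*\omega_\kappa$. For $|x|\le\frac34$,
\[
\Lhom w(x)-(F*\omega_\kappa)(x)=\int(\a^\ep-\ahom)\nabla v(y)\cdot\nabla_y\big[\omega_\kappa(x-y)\big]\,dy .
\]
By Lemma~\ref{l.flux} in $B_{7/8}$ and~\eqref{e.holder}, this is at most $C\E(\ep)\kappa^{-d-2}M\le C\kappa M$ in absolute value. Also by~\eqref{e.holder}, $v$ oscillates by at most $C\kappa^{\alpha_0}M$ on $B_\kappa(x)$. Since $\kappa\le\kappa^{\alpha_0}\le\eta(1)^2$, we obtain, with $\xi=C\eta(1)^2M$,
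\begin{equation}\label{e.moll}
|\Lhom w-F*\omega_\kappa|(x)\le\xi,\qquad |v(y)-w(x)|\le\xi\quad\text{for }|x|\le\tfrac34,\ y\in B_\kappa(x).
\end{equation}

In case (i), $w\ge0$ and $\Lhom w\le1+\xi$. If $w(x)>\xi$, then $v>0$ in $B_\kappa(x)$, and so $\Lhom w(x)\ge1-\xi$. Let $\bar v$ be the homogenized solution in $B_{3/4}$ with boundary values $w$. The function $b=\xi(2-|x|^2)$ satisfies $\xi\le b\le2\xi$ and $\Lhom b\le-\xi$. Where $w-\bar v-b$ is positive we have $w>\xi$, so it is a subsolution there. Where $\bar v-w-b$ is positive we have $\bar v>0$, so it too is a subsolution there. Both functions are nonpositive on $\partial B_{3/4}$, hence everywhere. Thus $|v-\bar v|\le3\xi$.

In case (ii), solve $\Lhom\bar v=F(0)$ in $B_{3/4}$ with boundary values $w$. Then $|\Lhom(w-\bar v)|\le\xi+\osc F$, and the same barrier applies with $\xi+\osc F$ in place of $\xi$.
\end{proof}

\subsection{The global estimate}\label{s.global}
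Here we need one more linear fact~\cite{JK,Sa}. In a bounded Lipschitz domain, every $\zeta\in H^1_0(U)$ with $\Lhom\zeta\in L^2(U)$ satisfies
\begin{equation}\label{e.JK}
\|\nabla\zeta\|_{H^{1/4}(U)}\le C(U,d,\Lambda)\|\Lhom\zeta\|_{L^2(U)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.hom}]
Let $M=\|\nabla g\|_{L^2}+\|f\|_{L^2}$ and $\E=\E(\ep)$. Testing with $u-g$ and $\bar u-g$ gives $\|\nabla u\|_{L^2}+\|\nabla\bar u\|_{L^2}\le CM$, so we may assume $\E\le1$.

\emph{Step 1.} Let $\|G\|_{H^{1/4}(U)}\le1$, and extend $G$ to $H^{1/4}(\R^d)$. Put $G_\kappa=(G\chi_{V})*\omega_\kappa$, where $V=\{x\in U:\dist(x,\partial U)>2\kappa\}$. Then $G_\kappa\in C_c^\infty(U;\R^d)$ and $\|G_\kappa\|_{W^{1,\infty}}\le C\kappa^{-1-d/2}$. Moreover $\|G-G_\kappa\|_{L^2(U)}\le C\kappa^{c(d)}$. Indeed, mollification costs $C\kappa^{1/4}$, and the boundary layer, of measure $O(\kappa)$, is handled by H\"older's inequality and the embedding $H^{1/4}\subset L^p$ for some $p(d)>2$. With $\kappa=\E^{1/(d+2)}$, Lemma~\ref{l.flux} now gives $\alpha_1(d)>0$ such that
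\begin{equation}\label{e.weakflux}
\Big|\int_U(\a^\ep-\ahom)\nabla u\cdot G\Big|\le CM\E^{2\alpha_1}\|G\|_{H^{1/4}(U)} .
\end{equation}

\emph{Step 2.} Let $w\in g+H_0^1(U)$ solve $\Lhom w=Lu$, and let $\zeta\in H^1_0(U)$ solve $-\Lhom\zeta=w-u$. Then $\|w-u\|_{L^2}^2=\int(\a^\ep-\ahom)\nabla u\cdot\nabla\zeta$. By~\eqref{e.JK} and~\eqref{e.weakflux}, $\|w-u\|_{L^2}\le CM\E^{2\alpha_1}$. Since $(\chi_{\{u>0\}}-\chi_{\{\bar u>0\}})(u-\bar u)\ge0$,
\[
\|\nabla(w-\bar u)\|_{L^2}^2\le-\int_U f\,(\chi_{\{u>0\}}-\chi_{\{\bar u>0\}})(w-\bar u)\le\|f\|_{L^2}\|w-u\|_{L^2}.
\]
By Poincar\'e's inequality, $\|u-\bar u\|_{L^2}\le CM\E^{\alpha_1}$. This also bounds $\nabla(u-\bar u)$ in $H^{-1}$. For the flux, write $\a^\ep\nabla u-\ahom\nabla\bar u=(\a^\ep-\ahom)\nabla u+\ahom\nabla(u-\bar u)$ and use~\eqref{e.weakflux}.
\end{proof}

\section{Large-scale \texorpdfstring{$C^{1,1}$}{C11}-regularity of the solution}\label{s.C11}

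In this section we assume~\eqref{e.alg}. We use a Campanato iteration of the kind found in~\cite{AS,ASh}. Run at first order, it constructs elements of $\A_1$. Run at second order, it gives the estimate. No second-order correctors are needed.

\begin{proposition}\label{p.linear}
\textup{(a)} There is $\Psi:\R^d\to\R^d$ with $L\Psi_i=0$ for each $i$ and $\|\Psi-x\|_r\le Cr\eta(r)$ whenever $\eta(r)\le1$.

\textup{(b)} If $Lv=f$ in $B_T$, $r\le T\le1$ and $\eta(r)\le1$, then there is an affine function $p$ with
\[
\|v-p\circ\Psi\|_r\le Cr^2\big(T^{-2}\|v\|_T+\|f\|_{C^{0,\nu}(B_T)}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The iteration.} Let $k\in\{1,2\}$. If $k=1$, assume $f\equiv0$. If $k=2$, assume that (a) is already known. Let $T>0$ and $Lv=f$ in $B_T$. Let $q$ be a homogeneous polynomial of degree $k$ with $\Lhom q=f(0)$. Write $|q|=\|q\|_1$ and $[f]=[f]_{C^{0,\nu}(B_T)}$. We claim that, if $r\le T$ and $\eta(r)\le1$, there is a polynomial $p$ of degree less than $k$ with
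\begin{equation}\label{e.iter}
\|v-q-p\circ\Psi\|_r\le Cr^k\big(T^{-k}\|v-q\|_T+\eta(r)|q|+T^\nu[f]\big).
\end{equation}
For $k=1$, $p\circ\Psi$ just means the constant $p$.

Let $r_j=\theta^jT$, with $\theta\in(0,\frac12]$ chosen below, and let $p_0=0$, $q_0=q$. Suppose that $r_j\ge r$ and that $p_j,q_j$ are given, with $\Lhom q_j=f(0)$. Put
\[
N_j=r_j^{-k}\|v-p_j\circ\Psi-q_j\|_{r_j},\qquad \xi_j=\eta(r_j)(N_j+|q_j|)+r_j^\nu[f].
\]
Apply Proposition~\ref{p.approx}(ii) to $v-p_j\circ\Psi$ in $B_{r_j}$. As $|f(0)|\le C|q_j|$, the error is at most $Cr_j^k\xi_j$. So $\bar v-q_j$ is $\Lhom$-harmonic and bounded by $Cr_j^k(N_j+\xi_j)$. Write its Taylor polynomial of degree $k$ at $0$ as $p'+q'$, with $\deg p'<k$ and $q'$ homogeneous of degree $k$. Then $\Lhom q'=0$ and $\|p'\|_{r_j}+r_j^k|q'|\le Cr_j^k(N_j+\xi_j)$. For $k=2$, (a) gives $\|p'\circ\Psi-p'\|_{r_j}\le Cr_j^k\xi_j$, and for $k=1$ this difference is zero. With $p_{j+1}=p_j+p'$ and $q_{j+1}=q_j+q'$ we get
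\[
N_{j+1}\le C\theta N_j+C\theta^{-k}\xi_j,\qquad|q_{j+1}-q_j|\le C_1(N_j+\xi_j),
\]
where $C_1\ge1$. Fix $\theta$ with $C\theta\le\frac12$. Then $A_j=|q_j-q|+2C_1N_j$ satisfies
\[
A_{j+1}\le A_j+C\xi_j\le\big(1+C\eta(r_j)\big)A_j+C\eta(r_j)|q|+Cr_j^\nu[f].
\]
By~\eqref{e.dini}, $A_j\le C(A_0+\eta(r)|q|+T^\nu[f])$ as long as $r_j\ge r$. The last such $j$ gives~\eqref{e.iter}.

\emph{Step 2. Proof of \textup{(a)}.} For large $T$, the rescaled form of~\eqref{e.corrQ} provides a solution of $Lv^T=0$ in $B_{2T}$ with $T^{-1}\|v^T-x_i\|_{\underline L^2(B_{2T})}\to0$ as $T\to\infty$. By the H\"older bound~\eqref{e.holder}, also $T^{-1}\|v^T-x_i\|_T\to0$. Apply~\eqref{e.iter} with $k=1$ and $q=x_i$. At the cost of a factor $2$, the constant $p$ may be replaced by $v^T(0)$. Thus
\[
\|v^T-v^T(0)-x_i\|_r\le Cr\big(o(1)+\eta(r)\big)\qquad\text{whenever }\eta(r)\le1.
\]
By~\eqref{e.holder}, a subsequence of $v^T-v^T(0)$ converges locally uniformly to an entire solution $\Psi_i$, which satisfies (a).

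\emph{Step 3. Proof of \textup{(b)}.} Apply~\eqref{e.iter} with $k=2$ and $q=f(0)|x|^2/(2\tr\ahom)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C11}]
Let $M=\|u\|_{\underline L^2(B_1)}+\|f\|_{C^{0,\nu}(B_1)}$. Choose $\sigma\le1$ with $C\sigma\le\frac12$, where $C$ is the constant in (a), and put $R=2R_{\sigma,\alpha}$. If $R>\frac12$, then $\psi=0$ works by~\eqref{e.holder}. So let $R\le\frac12$. It suffices to treat $r\ge R$.

Let $X$ be the space of functions $p\circ\Psi$ with $p$ affine. By (a), each has the form $\psi^\ep$ with $\psi\in\A_1$, and $\|p\circ\Psi-p\|_r\le\frac12\|p\|_r$ for $r\ge R$. Hence
\begin{equation}\label{e.lingrowth}
\|w\|_s\le3(s/r)\|w\|_r\qquad\text{for }w\in X,\ s\ge r\ge R .
\end{equation}
Let $T=\min\{\frac12,\dist(0,\varLambda(u))\}$. For each $r\in[R,\frac12]$ there is $w_r\in X$ with $\|u-w_r\|_r\le CMr^2$. Indeed, for $r\ge T$ we take $w_r=0$ and use~\eqref{e.harnack}. For $r<T$ we use (b), since $Lu=f$ in $B_T$ and $\|u\|_T\le CMT^2$.

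If $R\le t\le t'\le\min\{2t,\frac12\}$, then $\|w_t-w_{t'}\|_t\le CMt^2$. By~\eqref{e.lingrowth}, $\|w_t-w_{t'}\|_r\le CMtr$ for $r\ge t$. Summing over dyadic $t$ between $R$ and $r$ gives $\|w_R-w_r\|_r\le CMr^2$. So $\psi^\ep=w_R$ works for $r\le\frac12$. Finally, $\|w_R\|_1\le CM$ by~\eqref{e.lingrowth}. Together with~\eqref{e.holder}, this gives the assertions for $r>\frac12$.
\end{proof}

\section{Large-scale regularity of the free boundary}\label{s.fb}

Dividing by $\lambda$, we assume throughout this section that $u$ solves~\eqref{e.op} in $B_1$ with $f\equiv1$ and that $0\in\varGamma(u)$. We write $\HH=\HH_1$ and measure flatness by
\[
D(t)=D(u,t)=t^{-2}\min_{h\in\HH}\|u-h\|_t .
\]
Let $t\le\frac23$ and $\eta(t)\le1$. By Lemma~\ref{l.growth} and Proposition~\ref{p.approx}(i) in $B_{4t/3}$, there is a homogenized solution $v$ in $B_t$ with
\begin{equation}\label{e.close}
\|u-v\|_t\le Ct^2\eta(t)^2 .
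\end{equation}
From here on, the equation for $u$ is used only through~\eqref{e.close}, \eqref{e.holder} and Lemma~\ref{l.growth}.

\subsection{Qualitative flatness}

\begin{proposition}\label{p.flat}
Given $\delta,\vartheta\in(0,1)$, there is $\gamma(\delta,\vartheta,d,\Lambda)\in(0,\frac12)$ such that, if~\eqref{e.density} holds and $\eta(\frac12)\le\gamma$, then $D(t)\le\delta$ for some $t\in[\gamma,\frac12]$.
\end{proposition}

We first treat the limiting case. It is part of Caffarelli's classification of blow-ups~\cite{C98}. The proof below combines Weiss's monotonicity formula~\cite{W} with an eigenvalue comparison of a familiar kind, and we claim no novelty for it.

\begin{lemma}\label{l.blowup}
Let $v$ be a homogenized solution near $0$. Suppose that $ct^2\le\|v\|_t\le Ct^2$ and $|\{v=0\}\cap B_t|\ge\vartheta|B_t|$ for all small $t$. Then $\liminf_{t\to0}D(v,t)=0$.
\end{lemma}

\begin{proof}
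After a linear change of variables, $\ahom=I_d$. Let $v_t=t^{-2}v(t\,\cdot)$. By the $W^{2,p}$ estimates, $v_{t_n}\to V$ in $C^1_{\rm loc}(\R^d)$ for some $t_n\to0$. The limit is a homogenized solution and is not identically zero. By Fatou's lemma, $|\{V=0\}\cap B_1|>0$. We show that $V\in\HH$.

\emph{Step 1. Homogeneity.} The quantity
\[
W(t)=\int_{B_1}\big(|\nabla v_t|^2+2v_t\big)-2\int_{\partial B_1}v_t^2
\]
is bounded. The function $z=\partial_tv_t=t^{-1}(x\cdot\nabla v_t-2v_t)$ vanishes on $\{v_t=0\}$, so
\[
W'(t)=2\int_{B_1}(1-\Delta v_t)z+2\int_{\partial B_1}(x\cdot\nabla v_t-2v_t)z=\frac2t\int_{\partial B_1}(x\cdot\nabla v_t-2v_t)^2 .
\]
Hence $W$ has a limit at $0$, and $W(bt_n)-W(at_n)\to0$ for all $0<a<b$. Passing to the limit in the formula for $W'$ gives $x\cdot\nabla V=2V$.

\emph{Step 2. $V$ depends on one variable.} Let $e$ be orthogonal to the vector $\int_{\partial B_1}\nabla V$, and put $g=\partial_eV$. Then $g$ is continuous, locally $H^1$, homogeneous of degree one, and harmonic in $\{g\ne0\}$. Test this equation with $\zeta\sgn(g)(|g|-s)_+$, where $\zeta\in C_c^\infty(\R^d)$, and let $s\to0$. This gives $\int\zeta|\nabla g|^2=-\int g\nabla g\cdot\nabla\zeta$. Letting $\zeta\to\chi_{B_1}$ radially and using $x\cdot\nabla g=g$, we get
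\[
\int_{B_1}|\nabla g|^2=\int_{\partial B_1}g^2 .
\]
Since $g$ has mean zero on $\partial B_1$, its expansion in spherical harmonics there is $\sum_{k\ge1}g_k$. If $\tilde g$ is the harmonic extension to $B_1$, the last identity reads
\[
\int_{B_1}|\nabla(g-\tilde g)|^2+\sum_{k\ge1}k\|g_k\|^2_{L^2(\partial B_1)}=\sum_{k\ge1}\|g_k\|^2_{L^2(\partial B_1)} .
\]
So $g$ is linear. It vanishes on $\{V=0\}$, which has positive measure, and hence $g\equiv0$.

The admissible vectors $e$ fill at least a hyperplane. Therefore $V=c_+(x\cdot n)_+^2+c_-(x\cdot n)_-^2$ for a unit vector $n$, and the equation forces $c_\pm\in\{0,\frac12\}$. Exactly one of $c_\pm$ is zero, because $V\not\equiv0$ and $|\{V=0\}|>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.flat}]
Otherwise there are counterexamples $u_n$, each with its own coefficients, for $\gamma=1/n$. By Lemma~\ref{l.growth} and~\eqref{e.holder}, along a subsequence $u_n\to v$ uniformly in $B_{1/2}$ and the homogenized matrices converge. By~\eqref{e.close}, $v$ is a uniform limit of homogenized solutions, so it is one itself. For every $t\le\frac12$ it inherits the bounds of Lemma~\ref{l.growth}, the density bound (by Fatou's lemma), and $D(v,t)\ge\delta$. This contradicts Lemma~\ref{l.blowup}.
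\end{proof}

\subsection{Improvement of flatness}
The next lemma turns closeness in height into closeness by translation, with no loss of order. Its proof is Caffarelli's argument for directional monotonicity~\cite{C98}, applied to a difference of two solutions instead of a derivative. Measuring flatness by translates follows De Silva~\cite{DS}. For linearization in the obstacle problem see also~\cite{An,SY}.

\begin{lemma}\label{l.trap}
Let $\ahom=I_d$, and let $v$ be a homogenized solution in $B_r$. Let $\ell$ be affine, with $|\nabla\ell|=1$ and $|\ell(0)|\le r$. If $\|v-\frac12\ell_+^2\|_r\le\mu r^2$ and $\tau:=16d\mu\le1$, then
\[
\tfrac12(\ell-\tau r)_+^2\le v\le\tfrac12(\ell+\tau r)_+^2\qquad\text{in }B_{r/2}.
\]
\end{lemma}

\begin{proof}
Rescale to $r=1$. Let $(v_1,v_2)$ be either $\big(v,\frac12(\ell+\tau)_+^2\big)$ or $\big(\frac12(\ell-\tau)_+^2,v\big)$. Both members are homogenized solutions. Since $(1+\tau)s_+^2\le(s+\tau)_+^2$ for $s\le2$, in both cases
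\[
(1+\tau)v_1-v_2\le2\mu=\frac{\tau}{8d}\qquad\text{in }B_1 .
\]
Suppose that $v_1(y)>v_2(y)$ for some $y\in B_{1/2}$. The function
\[
(1+\tau)v_1-v_2-\frac{\tau}{2d}|x-y|^2
\]
is subharmonic in $B_{1/2}(y)\cap\{v_1>0\}$ and positive at $y$. But it is nonpositive on $\partial B_{1/2}(y)$ and on $\{v_1=0\}$, a contradiction.
\end{proof}

\begin{lemma}\label{l.improve}
Given $\beta\in(0,1)$, there are $\rho,\delta\in(0,1)$ and $C_0<\infty$, depending only on $(\beta,d,\Lambda)$, such that, if $t\le\frac12$, $D(t)\le\delta$ and $\eta(t)\le\delta$, then
\[
D(\rho t)\le\rho^\beta D(t)+C_0\eta(t).
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta(t)$ and take $v$ from~\eqref{e.close}. Replace $u$ by $\Lambda t^{-2}u(t\Lambda^{-1/2}\ahom^{1/2}\,\cdot)$, do the same for $v$, and rotate. We then have $\Delta v=\chi_{\{v>0\}}$ in $B_1$, $u(0)=0$, and
\begin{equation}\label{e.setup}
\|u\|_s\ge cs^2\ \ (0<s\le1),\qquad\|u-v\|_1\le C\eta^2,\qquad\|v-h\|_1\le\mu ,
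\end{equation}
where $h=\frac12(x_d)_+^2$ and $\mu=C(D(t)+\eta)$. Let $\varrho\in(0,\frac1{16}]$ and suppose that $\mu\le c_1\varrho^3$, with $c_1(d)$ small. We show that there is a unit vector $e$ with
\begin{equation}\label{e.goal}
\|u-\tfrac12(x\cdot e)_+^2\|_\varrho\le C(\mu\varrho^3+\eta),
\end{equation}
where $C$ depends only on $(d,\Lambda)$. In the original variables this gives
\[
D(\Lambda^{-1/2}\varrho t)\le C\varrho D(t)+C\varrho^{-2}\eta .
\]
The lemma follows with $\rho=\Lambda^{-1/2}\varrho$, on choosing $\varrho$ so that $C\varrho\le\rho^\beta$, and then $\delta$ so that $\mu\le c_1\varrho^3$.

\emph{Step 1. Linearization.} Let $\tau=16d\mu\le\varrho$. By Lemma~\ref{l.trap}, in $B_{1/2}$ we have
\[
v>0\ \text{ where }x_d>\tau,\qquad 0\le v,h\le2\tau^2\ \text{ where }x_d\le\tau .
\]
So $v-h$ is harmonic in the half-ball $B^+=B_{1/4}(\tau e_d)\cap\{x_d>\tau\}$, and $|v-h|\le2\tau^2$ on its flat side. Let $g$ be harmonic in $B^+$ with boundary values $\sgn(v-h)(|v-h|-2\tau^2)_+$. Then $g=0$ on the flat side, and the maximum principle gives $|g|\le\mu$ and $|v-h-g|\le2\tau^2$.

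Extend $g$ by odd reflection across $\{x_d=\tau\}$. Its Taylor polynomial of degree two at $\tau e_d$ is odd in $x_d-\tau$. It therefore equals $(x_d-\tau)p$, where $p=p_0+b\cdot x'$, $x'=(x_1,\dots,x_{d-1})$ and $|p_0|+|b|\le C\mu$. As $B_\varrho\subset B_{2\varrho}(\tau e_d)$, in $B_\varrho\cap\{x_d>\tau\}$ we get
\[
v=\tfrac12x_d^2+(x_d-\tau)p+O(\mu\varrho^3+\mu^2)=\tfrac12(x_d+p)_+^2+O(\mu\varrho^3+\mu^2).
\]
In $B_\varrho\cap\{x_d\le\tau\}$, both $v$ and $(x_d+p)_+^2$ are $O(\mu^2)$. Dividing $x_d+p$ by $(1+|b|^2)^{1/2}$ changes its square by $O(\mu^2)$ and produces $\ell=x\cdot e+\ell(0)$ with $|e|=1$. Since $\mu\le\varrho^3$,
\begin{equation}\label{e.step1}
\|v-\tfrac12\ell_+^2\|_\varrho\le C\mu\varrho^3,\qquad|\ell(0)|\le C\mu\le\varrho/2 .
\end{equation}

\emph{Step 2. Returning to the origin.} By~\eqref{e.step1}, Lemma~\ref{l.trap} applies in $B_\varrho$. With $\tau'=C\mu\varrho^2$ it gives
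\[
\tfrac12(\ell-\tau')_+^2\le v\le\tfrac12(\ell+\tau')_+^2\qquad\text{in }B_{\varrho/2}.
\]
Since $u(0)=0$, we have $v(0)\le C\eta^2$, and the lower bound gives $\ell(0)\le\tau'+C\eta$. If $s=-\ell(0)-\tau'$ is positive, the upper bound gives $v=0$ in $B_s$. Then $cs^2\le\|u\|_s\le C\eta^2$ by~\eqref{e.setup}. In all cases,
\[
|\ell(0)|\le C(\mu\varrho^2+\eta).
\]
Replacing $\ell$ by $x\cdot e$ changes $\frac12\ell_+^2$ by at most $2\varrho|\ell(0)|$ in $B_\varrho$. With~\eqref{e.setup} and~\eqref{e.step1}, this proves~\eqref{e.goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fb}]
Take $\rho,\delta,C_0$ from Lemma~\ref{l.improve}, and then $\gamma$ from Proposition~\ref{p.flat}. Put
\[
\sigma=\min\{\gamma,\ \delta,\ (1-\rho^\beta)\delta/C_0\},\qquad H=\inf_{h\in\HH}\|u-h\|_{L^2(B_1)} .
\]
Fix $r\in(0,\frac12)$. If $\eta(r)>\sigma$, then~\eqref{e.main} holds for any $h^{(r)}\in\HH$, because its left side is at most $Cs^2$ by Lemma~\ref{l.growth}. So assume that $\eta\le\sigma$ on $[r,\infty)$.

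\emph{Step 1. The top scale.} Take $v$ from~\eqref{e.close} with $t=\frac23$. For $h\in\HH$ the function $|v-h|$ is a subsolution of $\Lhom$, so $\|v-h\|_{1/2}\le C\|v-h\|_{L^2(B_{2/3})}$ by~\eqref{e.sub}. Hence
\[
D(\tfrac12)\le C\big(H+\eta(\tfrac12)\big).
\]

\emph{Step 2. Decay of flatness.} Let $r_0=\frac12$. By Proposition~\ref{p.flat}, choose $r_1\in[\gamma,\frac12]$ with $D(r_1)\le\delta$. Put $r_{j+1}=\rho r_j$ for $j\ge1$, and let $J$ be the last index with $r_J\ge r$. Since $\rho^\beta\delta+C_0\sigma\le\delta$, Lemma~\ref{l.improve} and induction give
\[
D(r_j)\le\delta,\qquad D(r_{j+1})\le\rho^\beta D(r_j)+C_0\eta(r_j)\qquad\text{for }1\le j\le J .
\]
Also $D(r_1)\le\gamma^{-2}D(r_0)$. Using Step~1 and the monotonicity of $\eta$, we obtain
\begin{equation}\label{e.decay}
D(r_j)\le C\big(r_j^\beta H+\eta(r_j)\big)\qquad\text{for }0\le j\le J .
\end{equation}

\emph{Step 3. One half-space solution for all scales.} Let $h_j\in\HH$ attain $D(r_j)$. The ratios $r_j/r_{j+1}$ are bounded and each $h_j$ is homogeneous of degree two. So the triangle inequality in $B_{r_{j+1}}$ gives $\|h_{j+1}-h_j\|_1\le C(D(r_j)+D(r_{j+1}))$. By~\eqref{e.decay} and~\eqref{e.dini}, for $0\le j\le J$,
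\[
r_j^{-2}\|u-h_J\|_{r_j}\le C\sum_{i=j}^JD(r_i)\le C\big(r_j^\beta H+\eta(r)\big).
\]
Every $s\in[r,\frac12)$ satisfies $r_{j+1}<s\le r_j\le Cs$ for some $j\le J$. Thus~\eqref{e.main} holds with $h^{(r)}=h_J$.
\end{proof}

\end{document}
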